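# Integrated correlators in the $\mathcal N=2$ **D** theory to all orders in $1/N$: flavors as a shift of the number of colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sphere partition function of the $\mathcal N=2$ SU($N$) gauge theory with two antisymmetric and four fundamental hypermultiplets (the **D** theory), with finite masses $m_i$ for the fundamentals. We show that it equals an explicit factor times the partition function of the massless **E** theory, which has no fundamental matter, at a shifted coupling and with $N+\frac14+\frac12\sum_i m_i^2$ colors. The equality holds at every order in $1/N$, up to terms exponentially small in $\sqrt\lambda$. It gives the integrated four-gluon correlators, previously known through order $1/N$, to all orders. One of their two flavor structures receives no further correction. The other contains a term $\sqrt\lambda/(32N^2)$, which disproves the conjecture that the coupling dependence is the same as in the Sp($N$) theory. We also obtain the order $1/N^2$ for all values of the coupling and of the masses.

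Keywords: matrix model, $\mathcal N=2$ gauge theory, integrated correlators, large-$N$ expansion

## 1 Introduction and summary of results

Mass derivatives of the sphere partition function of a superconformal theory compute integrated correlators of moment-map operators [2]. Localization [3] reduces them to matrix integrals, whose strong-coupling behavior constrains string amplitudes in AdS. For gluons on D7-branes, the best understood example is the Sp($N$) theory with one antisymmetric and four fundamental hypermultiplets. Its matrix model is single-trace and obeys a Toda equation, which controls all orders in $1/N$ [4,5]. Further results on this model, including instanton effects, are in [6,7].

A second example is the **D** theory, with gauge group SU($N$), two antisymmetric and four fundamental hypermultiplets. It is called **D**\* when the fundamentals are massive. Its matrix model contains the double-trace interaction of the **E** theory, the SU($N$) theory with one symmetric and one antisymmetric hypermultiplet, and no Toda equation is known for it.

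We write $\kappa=8\pi^2/g_{\rm YM}^2=8\pi^2N/\lambda$ and define $\kappa'=\kappa+4\log2$, $\lambda'=8\pi^2N/\kappa'$ and $\mu_p=\sum_i m_i^p$. The quartic part of $\log Z_{\mathbf D^*}$ is $\frac18\mathcal A\,\mu_2^2+\frac1{24}\mathcal B\,\mu_4$, so that at zero mass

$$
\partial_{m_i}^2\partial_{m_j}^2\log Z_{\mathbf D^*}=\mathcal A\quad(i\ne j),\qquad \partial_{m_i}^4\log Z_{\mathbf D^*}=3\mathcal A+\mathcal B. \tag{1.1}
$$

Billò, Frau, Lerda, Pini and Vallarino [1] computed these quantities through order $1/N$. At strong coupling they found

$$
\begin{aligned}
\mathcal A&\sim\log\frac{\lambda'}{16\pi^2}+2\gamma-2\zeta_3+\frac{11}3+\frac1{4N}+O(N^{-2}),\\
\mathcal B&\sim\frac{16\pi^2N}{\lambda'}-8\log2+3\zeta_3+O(N^{-2}).
\end{aligned}\tag{1.2}
$$

They conjectured that the higher corrections do not depend on $\lambda'$, as in the Sp($N$) theory, and they left the systematic computation of these corrections as an open problem.

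The closest later works are [9] and [10]. In [9] the strong-coupling series of the mixed gluon-graviton correlators were obtained at the first two orders in $1/N$. In [10], which extends [8], the massless free energy and the Wilson loop were studied. There the single-trace terms that dominate at large $\lambda$ were resummed into $\lambda'$, and the free energy was given through order $1/N^2$. The non-planar free energy of the **E** theory was analyzed in [11,12]. We are not aware of an earlier result for the **D** or **D**\* theory that covers all orders in both $1/N$ and $1/\sqrt\lambda$.

### 1.1 Summary of results

We write $X\simeq X'$ when, at each order of the 't Hooft expansion, the coefficients of $X$ and $X'$ differ by $O(e^{-\delta\sqrt\lambda})$. For the matrix model of [1], any $\delta<1$ is allowed. Our main result is

$$
\boxed{\;\log Z_{\mathbf D^*}(N,\kappa)\simeq\log Z_{\mathbf E}\Big(N+\frac14+\frac{\mu_2}2,\;\kappa'\Big)+Nw_0+\kappa'\Big(\frac1{32}+\frac{\mu_2+\mu_4}{12}\Big)+\Omega\;}\tag{1.3}
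$$

for arbitrary fixed real masses. The functions $w_0$ and $\Omega$, given in (3.6) and (3.7), depend on the masses only. Every mass derivative is therefore determined by the massless **E** theory. In particular:

- The expression for $\mathcal B$ in (1.2) holds to all orders in $1/N$.
- $\mathcal A$ is given to all orders by (4.4), and we write its leading strong-coupling terms through order $1/N^7$. The first term missing from (1.2) is
$$
\frac1{N^2}\Big(\frac{\sqrt{\lambda'}}{32}+\frac{17}{96}+\frac{9\log2}{16\sqrt{\lambda'}}+\dots\Big).\tag{1.4}
$$
The conjecture of [1] is thus true for $\mathcal B$ and false for $\mathcal A$.
- In the mixed correlator of [9], every second order in $1/N$ is fixed by the preceding ones and by $\mathcal A$, up to one additive constant.

The reason for (1.3) is that the flavors act on the eigenvalues like a fixed charge distribution of finite width. At strong coupling this distribution lies deep inside the cut. The higher orders in $1/N$ are governed by the endpoints of the cut, and from there only the total charge is visible.

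Section 2 makes this precise for a general charge distribution in the **E** theory. Section 3 finds the distribution that represents the flavors and computes the order $1/N^2$ at arbitrary coupling. Section 4 derives (1.3), its consequences and several checks. Appendix A contains the error estimates, and Appendix B treats the mixed correlator.

Several ingredients are known. The description of higher genera by endpoint moments goes back to [17]. The Gaussian identity (2.11) is a form of the variational formula of topological recursion [18]. The Hubbard-Stratonovich treatment of the double traces follows [10,12]. A shift of $N$ is also visible in the massless Sp($N$) free energy of [5].

## 2 The matrix-model description of the **E** theory

The one-loop determinants are built from $H(x)=e^{(1+\gamma)x^2}G(1+x)G(1-x)$, where $G$ is the Barnes function. We use

$$
h(x)\equiv\log H(ix)=\int_0^\infty\frac{dt}t\,\frac{1-\frac12x^2t^2-\cos xt}{2\sinh^2(t/2)}.\tag{2.1}
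$$

The interaction of the **E** theory is $S_{\mathbf E}=\sum_{u,v}[h(a_u+a_v)-h(a_u-a_v)]$. For a traceless matrix $a$ it equals

$$
S_{\mathbf E}=\frac12\sum_{u,v}K(a_u,a_v),\qquad K(x,y)=2\int_0^\infty\frac{dt}t\,\frac{(\sin xt-xt)(\sin yt-yt)}{\sinh^2(t/2)}.\tag{2.2}
$$

Instantons do not contribute to the 't Hooft expansion and are omitted. For a smooth source $f$ we define the Gaussian U($N$) integral

$$
Z_G(N,\kappa;f)=\frac1{(2\pi)^NN!}\int d^Na\prod_{u<v}(a_u-a_v)^2\;e^{-\kappa\,{\rm tr}\,a^2+{\rm tr}f(a)}.\tag{2.3}
$$

We define $Z_{\mathbf E}(N,\kappa;f)$ by inserting $\delta({\rm tr}\,a)\,e^{-S_{\mathbf E}}$ in the same integral. Without source, $Z_G=(2\pi)^{-N/2}(2\kappa)^{-N^2/2}G(N+1)$ and

$$
\log Z_{\mathbf E}=\log\frac{G(N+1)}{\sqrt N\,(2\pi)^{(N+1)/2}}-\frac{N^2-1}2\log2\kappa-\sum_{g\ge0}\frac{\mathsf F_g(\lambda)}{N^{2g}}.\tag{2.4}
$$

The last sum is the free energy of the **E** theory relative to $\mathcal N=4$ SYM.

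Throughout, $\partial_N$ is taken at fixed $\kappa$ and $f$. With $\vartheta=\lambda\partial_\lambda$, it acts as $\partial_N[N^{-r}u(\lambda)]=N^{-r-1}(\vartheta-r)u$. Since it lowers the order in $N$, the shift $N\to N+\alpha$ is well defined on $1/N$ expansions for any number $\alpha$.

### 2.1 The Gaussian correlators

Set $R=N/(2\kappa)=\lambda/(16\pi^2)$. The Gaussian eigenvalues fill the cut $[-b,b]$, with $b=2\sqrt R=\sqrt\lambda/(2\pi)$. On the cut we expand $f(b\cos\theta)=f_0+2\sum_{k\ge1}f_k\cos k\theta$. The genus expansion is

$$
\log Z_G(N,\kappa;f)=\sum_{g,n\ge0}\frac1{n!}\,C_{g,n}(f,\dots,f).\tag{2.5}
$$

The asymptotic series of the Barnes function gives

$$
C_{0,0}=N^2\Big(\frac12\log R-\frac34\Big),\qquad\partial_NC_{g,0}=\zeta(1-2g)\,N^{1-2g}\quad(g\ge1).\tag{2.6}
$$

The planar one- and two-point functions are

$$
C_{0,1}(f)=N(f_0-f_2),\qquad C_{0,2}(f,\tilde f)=\sum_{k\ge1}kf_k\tilde f_k.\tag{2.7}
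$$

All the remaining correlators, those with $n\ge1$ and $2g-2+n>0$, are given by [14,15]

$$
C_{g,n}(f^{(1)},\dots,f^{(n)})=N^{2-2g-n}\sum_{k_1,\dots,k_n\ge1}\mathsf N_{g,n}(k_1,\dots,k_n)\prod_{i=1}^nk_if^{(i)}_{k_i}.\tag{2.8}
$$

Here $\mathsf N_{g,n}$ is Norbury's count of lattice points in the moduli space of curves. It vanishes when $\sum k_i$ is odd, and for each fixed choice of parities of the $k_i$ it is a polynomial in the $k_i^2$ [13]. These polynomials obey

$$
\mathsf N_{g,n+1}(2,\vec k)-\mathsf N_{g,n+1}(0,\vec k)=(2g-2+n)\,\mathsf N_{g,n}(\vec k),\qquad\mathsf N_{g,1}(0)=\zeta(1-2g).\tag{2.9}
$$

The first relation is the dilaton equation, Theorem 4 of [14]. The second is the Euler characteristic of $\mathcal M_{g,1}$ [13,16].

For even arguments the lowest cases are

$$
\begin{gathered}
\mathsf N_{0,3}=1,\qquad\mathsf N_{1,1}=\frac{k^2-4}{48},\qquad\mathsf N_{0,4}=\frac14\sum_ik_i^2-1,\\
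\mathsf N_{1,2}=\frac{(k_1^2+k_2^2-4)(k_1^2+k_2^2-8)}{384}.
\end{gathered}\tag{2.10}
$$

With two odd arguments, $\mathsf N_{0,3}=1$ and $\mathsf N_{0,4}=\frac14\sum_ik_i^2-\frac12$.

For $n\geq1$, $C_{g,n}$ is $N^{2-2g-n}$ times a function of $N/\kappa$, and $-\partial_\kappa$ inserts ${\rm tr}\,a^2$. Hence

$$
N\partial_NC_{g,n}=(2-2g-n)\,C_{g,n}+C_{g,n+1}(\kappa x^2,\dots).
$$

For $f=\kappa x^2$ we have $kf_k=N\delta_{k,2}$. The dilaton equation then gives

$$
\partial_NC_{g,n}(f,\dots,f)=N^{1-2g-n}\sum_{\vec k}\mathsf N_{g,n+1}(0,\vec k)\prod_{i=1}^nk_if_{k_i}.\tag{2.11}
$$

This formula also holds for $(g,n)=(0,2)$, because $\mathsf N_{0,3}(2,\vec k)=\mathsf N_{0,3}(0,\vec k)$. It holds for $n=0$ and $g\ge1$ by (2.6) and (2.9). The only exceptions are $(0,0)$ and $(0,1)$.

The correlators (2.8) depend on $f$ only through finitely many of the *edge moments*

$$
\ell_j^+(f)=\sum_{k\ge2\ \rm even}k^{2j+1}f_k,\qquad\ell_j^-(f)=\sum_{k\geq1\ \rm odd}k^{2j+1}f_k.\tag{2.12}
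$$

We denote by $\mathcal V$ their total contribution to (2.5). It starts at order $1/N$, and each order is a polynomial in the edge moments with numerical coefficients.

### 2.2 The double-trace interaction

The kernel $K$ is positive. Thus $e^{-S_{\mathbf E}}=\mathbb E\,e^{i\,{\rm tr}\,\phi(a)}$, where $\phi$ is a smooth odd Gaussian random function with covariance $K$. Its law does not depend on $N$ or $\kappa$. Writing the trace constraint as a Fourier integral, we have

$$
Z_{\mathbf E}(N,\kappa;f)=\int\frac{dp}{2\pi}\;\mathbb E\,Z_G(N,\kappa;f+i\Phi),\qquad\Phi(x)=\phi(x)+px.\tag{2.13}
$$

Since $\Phi$ is odd, $C_{0,1}(\Phi)=0$. The 't Hooft expansion used in [1,10,12] is obtained by keeping $C_{0,2}$ in the exponent and expanding $e^{\mathcal V}$. Each order is then a convergent Gaussian integral of a polynomial.

To evaluate it, set $v_k=\sqrt k\,f_k$. The $p$ integral is a flat integral over $\Phi_1=\phi_1+p\sqrt R$. The variables $\sqrt k\,\Phi_k$ with odd $k\ge3$ have the covariance

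$$
A_{kl}=2(-1)^{\frac{k-l}2}\sqrt{kl}\int_0^\infty\frac{dt}t\,\frac{J_k(bt)J_l(bt)}{\sinh^2(t/2)},\tag{2.14}
$$

which is the matrix $-\mathsf X$ of [1]. Let $D$ be the operator equal to $1$ on even modes, to $0$ on the mode $k=1$, and to $(1+A)^{-1}$ on the other odd modes. Completing the square gives

$$
\log Z_{\mathbf E}(f)=\sum_gC_{g,0}+C_{0,1}(f)+\Psi+\frac12\,v\cdot Dv+\log\mathbb E_\eta\,e^{\mathcal V(Dv+i\eta)}.\tag{2.15}
$$

Here $\eta$ is a centered Gaussian vector with covariance $1-D$, and

$$
\Psi=-\tfrac12\log(2\pi R)-\mathsf F_0,\qquad\mathsf F_0=\tfrac12\log\det(1+A).
$$

### 2.3 A charge inside the cut

Let $\sigma$ be a smooth function with compact support in $(-b,b)$, total charge $\int\sigma=\alpha$ and vanishing dipole moment $\int y\,\sigma=0$. In the Gaussian model and in the **E** theory it generates the potentials

$$
L_\sigma(x)=2\int dy\,\sigma(y)\log|x-y|,\qquad U_\sigma(x)=L_\sigma(x)-\int dy\,K(x,y)\,\sigma(y).\tag{2.16}
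$$

For $x=b\cos\theta$ and $y=b\cos\varphi$ one has $2\log|x-y|=\log R-\sum_{k\geq1}\frac4k\cos k\theta\cos k\varphi$. Therefore

$$
(L_\sigma)_0=\alpha\log R,\qquad(L_\sigma)_k=-\frac2k\,\sigma_k,\qquad\sigma_k\equiv\int dy\,\sigma(y)\cos k\varphi.\tag{2.17}
$$

The series $\alpha+2\sum_k\sigma_k\cos k\varphi$ represents $\pi b\,|\sin\varphi|\,\sigma(b\cos\varphi)$. This function is smooth and vanishes near $\varphi=0$ and $\varphi=\pi$. Setting its even derivatives at these two points to zero gives

$$
\ell_j^+(L_\sigma)=\alpha\,\delta_{j,0},\qquad\ell_j^-(L_\sigma)=0.\tag{2.18}
$$

Inserting $L_\sigma$ in (2.8) thus sets the corresponding argument of the polynomial to zero and multiplies by $\alpha$. Comparing with (2.11), we find

$$
C_{g,n+1}(L_\sigma,f,\dots,f)=\alpha\,\partial_NC_{g,n}(f,\dots,f)\qquad\text{for }(g,n)\ne(0,0),(0,1).\tag{2.19}
$$

In the two remaining cases we use $\partial_NC_{0,0}=N(\log R-1)$ and $\partial_NC_{0,1}=f_0$. From (2.7) and (2.17),

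$$
C_{0,1}(L_\sigma)=\alpha\,\partial_NC_{0,0}+\kappa\!\int\!\sigma y^2,\qquad C_{0,2}(L_\sigma,f)=\alpha\,\partial_NC_{0,1}(f)-\int\!\sigma f.\tag{2.20}
$$

Let $\nabla_w$ be the derivative with respect to $f$ in the direction $w$. Summing over $g$ and $n$, we obtain

$$
\nabla_{L_\sigma}Z_G(f)=\Big[\alpha\,\partial_N+\int\!\sigma\,(\kappa y^2-f)\Big]Z_G(f).\tag{2.21}
$$

We now replace $f$ by $f+i\Phi$ and integrate as in (2.13), order by order. The operator $\partial_N$ commutes with these integrals. The only new term is $-i\int\sigma\Phi$, and $p$ drops out of it because the dipole moment vanishes. Gaussian integration by parts in $\phi$ turns this term into $\nabla_{K\sigma}$. Moving it to the left-hand side gives

$$
\nabla_{U_\sigma}\log Z_{\mathbf E}(f)=\alpha\,\partial_N\log Z_{\mathbf E}(f)+\int\!\sigma\,(\kappa y^2-f).\tag{2.22}
$$

Since (2.22) holds for every $f$, it implies

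$$
\frac d{d\xi}\log Z_{\mathbf E}\big(N+(1-\xi)\alpha,\kappa;f+\xi U_\sigma\big)=\int\!\sigma\,(\kappa y^2-f-\xi U_\sigma).
$$

Integrating from $\xi=0$ to $\xi=1$, we arrive at

$$
\log Z_{\mathbf E}(N,\kappa;f+U_\sigma)=\log Z_{\mathbf E}(N+\alpha,\kappa;f)+\int\!\sigma\,\Big(\kappa y^2-f-\frac12U_\sigma\Big).\tag{2.23}
$$

As long as $\sigma$ is supported inside the cut, this identity has no error term at any order in $1/N$.

## 3 The matrix model with massive flavors

The antisymmetric hypermultiplets contribute the factor $\exp[-2\sum_{u<v}h(a_u+a_v)]$. Completing this sum to all pairs $(u,v)$, we get

$$
Z_{\mathbf D^*}(N,\kappa;f)=Z_{\mathbf E}(N,\kappa;f+W),\qquad W(x)=h(2x)-\int d\nu(m)\,h(x+m).\tag{3.1}
$$

Our normalization differs from that of [1] by a mass-independent factor. We treat two choices of the measure $\nu$ together.

- The model of [1] averages each determinant over the sign of the mass, so that $\nu=\frac12\sum_i(\delta_{m_i}+\delta_{-m_i})$. We mean this choice unless we say otherwise.
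- The unaveraged determinants $\prod_{i,u}H(ia_u+im_i)^{-1}$ give $\nu=\sum_i\delta_{m_i}$. In this case we require $\sum_im_i=0$, that is, masses in $\mathfrak{su}(4)$.

In both cases $\nu$ has total weight 4 and zero mean.

### 3.1 The flavors as a charge distribution

We look for a function $\sigma$ such that $W-U_\sigma$ is a quadratic polynomial. Write $\int\sigma(y)e^{ity}dy=c(t)+is(t)$ and $\int e^{itm}d\nu=c_\nu(t)+is_\nu(t)$, separating even and odd parts. Let $\doteq$ denote equality after three derivatives in $x$, which make the following integrals convergent. From (2.1), (2.2) and $\log|x|=\int_0^\infty\frac{dt}t(e^{-t}-\cos xt)$,

$$
\begin{aligned}
W&\doteq-\int_0^\infty\frac{dt}t\Big[\frac{\cos xt}{2\sinh^2(t/4)}-\frac{c_\nu\cos xt-s_\nu\sin xt}{2\sinh^2(t/2)}\Big],\\
U_\sigma&\doteq-2\int_0^\infty\frac{dt}t\Big[c\,\cos xt+\coth^2(t/2)\,s\,\sin xt\Big].
\end{aligned}\tag{3.2}
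$$

The two expressions agree if

$$
c(t)=\frac1{4\cosh^2(t/4)}+\sum_{i=1}^4\frac{\sin^2(m_it/2)}{2\sinh^2(t/2)},\qquad s(t)=\frac{s_\nu(t)}{4\cosh^2(t/2)}.\tag{3.3}
$$

The double pole at $t=0$ has cancelled because there are exactly four flavors. As a result $\sigma$ is smooth and decays exponentially. At zero mass, for example, $\sigma(y)=2y/\sinh2\pi y$. Expanding (3.3) at $t=0$ gives

$$
\alpha=\int\!\sigma=\frac14+\frac{\mu_2}2,\qquad\int\!\sigma y=0,\qquad\int\!\sigma y^2=\frac1{32}+\frac{\mu_2+\mu_4}{12}.\tag{3.4}
$$

The even part of the polynomial $W-U_\sigma$ is fixed at large $|x|$. There the even part of $U_\sigma$ is $2\alpha\log|x|+o(1)$, while

$$
h(x)=-x^2\log|x|+\Big(\frac12-\gamma\Big)x^2-\frac16\log|x|+2\zeta'(-1)+O(x^{-2}).\tag{3.5}
$$

We obtain the exact decomposition

$$
W=U_\sigma-4\log2\;x^2+w_1x+w_0,\qquad w_0=(1+\gamma)\mu_2-\frac{\log2}6-6\zeta'(-1).\tag{3.6}
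$$

The coefficient $w_1$ plays no role, since ${\rm tr}\,a=0$. The self-energy of $\sigma$ follows from the same Fourier representations:

$$
\Omega\equiv-\frac12\int\!\sigma\,U_\sigma=\int_0^\infty\frac{dt}t\Big[c(t)^2-\alpha^2e^{-t}+\frac{s_\nu(t)^2}{4\sinh^2t}\Big].\tag{3.7}
$$

In the model of [1] one has $s_\nu=0$.

### 3.2 The order $1/N^2$ at arbitrary coupling

Before taking $\lambda$ large, we evaluate (2.15) directly for the model of [1], one order beyond that reference. Correlators of this order were used for other observables in [10,19]. In this subsection a dot stands for $\vartheta$ and $\ell_j$ for $\ell_j^+$.

For an even source, $Dv=v$ and $\eta$ enters only through the odd moments. By (2.10), the terms through order $1/N^2$ that involve both $f$ and $\eta$ average to

$$
\frac{u_1\ell_0}N+\frac1{N^2}\Big(\frac{u_1\ell_0\ell_1}4+u_2\,\ell_0^2\Big),
$$

where $u_1=-\frac12\mathbb E_\eta[(\ell_0^-)^2]$ and $u_2$ do not depend on $f$.

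To fix them, take $f\propto x^2$. Then $\ell_1=4\ell_0$, and the source only replaces $\lambda$ by $\lambda/(1-\ell_0/N)$. The terms above must reproduce the resulting change of $\Psi$. This gives $u_1=\dot\Psi$ and $u_2=\frac12(\ddot\Psi-\dot\Psi)$.

For $f=\cos tx$ and $z=bt$, one has $f_{2k}=(-1)^kJ_{2k}(z)$ and $\ell_0=-\frac z2J_1(z)$. Bessel's equation implies $\ell_{j+1}=[(z\partial_z)^2+z^2]\ell_j$, from which

$$
\ell_1=4\dot\ell_0,\qquad\ell_2=32\ddot\ell_0-16\dot\ell_0.
$$

By linearity these relations hold for $W$. The only function we need is therefore

$$
Y\equiv\ell_0(W)=b\int_0^\infty dt\,c(t)\,J_1(bt)-\frac{\log2}{2\pi^2}\lambda.\tag{3.8}
$$

Adding the terms without $\eta$, which are read off from (2.10), we find

$$
\log\frac{Z_{\mathbf D^*}}{Z_{\mathbf E}}=N(W_0-W_2)+\frac12\sum_{k\geq1}kW_k^2+\frac{Q_1}N+\frac{Q_2}{N^2}+O(N^{-3}),\tag{3.9}
$$

with

$$
\begin{aligned}
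Q_1&=\frac{Y^3}6+\frac{\dot Y-Y}{12}+Y\dot\Psi,\\
Q_2&=\frac{Y^3(4\dot Y-Y)+2Y\ddot Y+\dot Y^2-4Y\dot Y+Y^2}{24}+Y\dot Y\dot\Psi+\frac{Y^2}2(\ddot\Psi-\dot\Psi).
\end{aligned}\tag{3.10}
$$

These expressions are exact in $\lambda$ and in the masses. In the notation of [1],

$$
Y=\mathsf Y+\frac{\sqrt\lambda}{4\pi}\Big(\mu_2\,\mathsf Z_1^{(3)}-\frac{\mu_4}{12}\,\mathsf Z_1^{(5)}\Big)+O(m^6).
$$

The quartic part of $Q_1$ reproduces the $1/N$ terms of [1], and that of $Q_2$ gives the next order.

## 4 The strong-coupling regime

The distribution $\sigma$ of (3.3) does not depend on $N$ or $\lambda$, while the cut grows like $\sqrt\lambda$. The part of $\sigma$ near or beyond the endpoints is therefore exponentially small. Appendix A shows that removing it changes each coefficient of the $1/N$ expansion by $O(e^{-\delta\sqrt\lambda})$. Here $\delta<1$ is arbitrary for the model of [1], and $\delta<\frac12$ for the unaveraged determinants.

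Hence (2.23) holds for this $\sigma$, with $\simeq$ in place of equality. We insert (3.6) in (3.1) and apply (2.23) with the source $f-4\log2\,x^2$. The quadratic term turns $\kappa$ into $\kappa'$, and we obtain

$$
\log Z_{\mathbf D^*}(N,\kappa;f)\simeq\log Z_{\mathbf E}(N+\alpha,\kappa';f)+Nw_0+\kappa'\!\int\!\sigma y^2+\Omega-\int\!\sigma f.\tag{4.1}
$$

This is valid for every smooth $f$ whose derivatives of all orders grow at most polynomially. One may also absorb the quadratic term first, so (4.1) holds equally at fixed $\lambda$ and at fixed $\lambda'$.

Setting $f=0$ and using (3.4) proves (1.3). The dependence on $f$ shows that, inside correlators, the eigenvalue density of the **D**\* theory is that of the shifted **E** theory minus $\sigma$.

### 4.1 The mass derivatives

Let $c_0(t)=1/(4\cosh^2\frac t4)$ and $q(t)=t^2/(4\sinh^2\frac t2)$. Then

$$
c=c_0+\frac{\mu_2}2\,q-\frac{\mu_4}{24}\,t^2q+O(m^6).
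$$

The quartic part of $\Omega$ is $\frac14I_1\mu_2^2-\frac1{12}I_2\mu_4$, where

$$
I_1=\int_0^\infty\frac{dt}t\,(q^2-e^{-t})=\gamma+\frac{11}6-\zeta_3,\qquad I_2=\int_0^\infty dt\,t\,q\,c_0=4\log2-\frac32\zeta_3.\tag{4.2}
$$

Both integrals are evaluated in Appendix A. Define $\hat N=N+\frac14$ and $\hat\lambda=\lambda'\hat N/N$. Expanding (1.3) in the masses, we find, to all orders in $1/N$,

$$
\mathcal B\simeq\frac{16\pi^2N}{\lambda'}-8\log2+3\zeta_3,\tag{4.3}
$$

$$
\mathcal A\simeq\partial_{\hat N}^2\log Z_{\mathbf E}(\hat N,\kappa')+2\gamma-2\zeta_3+\frac{11}3.\tag{4.4}
$$

By (2.4) and (2.6), the second formula contains only even powers of $1/\hat N$:

$$
\begin{aligned}
\mathcal A&\simeq\log\frac{\hat\lambda}{16\pi^2}+2\gamma-2\zeta_3+\frac{11}3+\sum_{g\ge1}\frac{\mathcal A_g(\hat\lambda)}{\hat N^{2g}},\\
\mathcal A_g&=\frac{(2g-1)B_{2g}}{2g}+\frac{\delta_{g,1}}2-(\vartheta-2g+2)(\vartheta-2g+1)\,\mathsf F_{g-1},
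\end{aligned}\tag{4.5}
$$

where $B_{2g}$ are the Bernoulli numbers.

The first three $\mathsf F_g$ are known at strong coupling. From [11] and Eqs. (1.4), (1.6) and (1.7) of [12],

$$
\begin{aligned}
\mathsf F_0&=\frac{\sqrt\lambda}8-\frac38\log\lambda+{\rm const}+\frac3{16}\log\Big(1-\frac{4\log2}{\sqrt\lambda}\Big)+O(\lambda^{-3/2}),\\
\mathsf F_1&=-\frac{\lambda^{3/2}+3\lambda-(11-16\log2)\sqrt\lambda}{2048}+O(1),\\
\mathsf F_2&=\frac{\lambda^3}{2949120}-\frac{\lambda^{5/2}}{1310720}+O(\lambda^2).
\end{aligned}\tag{4.6}
$$

They give

$$
\begin{aligned}
\mathcal A_1&=\frac{\hat\lambda^{1/2}}{32}+\frac5{24}+\frac{9\log2}{16\,\hat\lambda^{1/2}}+\frac{3\log^22}{\hat\lambda}+O(\hat\lambda^{-3/2}),\\
\mathcal A_2&=\frac{3\hat\lambda^{3/2}}{8192}+\frac{3\hat\lambda}{1024}-\frac{15(11-16\log2)}{8192}\,\hat\lambda^{1/2}+O(1),\\
\mathcal A_3&=-\frac{\hat\lambda^3}{1474560}+\frac{3\hat\lambda^{5/2}}{1048576}+O(\hat\lambda^2).
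\end{aligned}\tag{4.7}
$$

These three functions determine $\mathcal A$ through order $1/N^7$. In terms of $N$ and $\lambda'$, the first orders are

$$
\mathcal A\simeq\log\frac{\lambda'}{16\pi^2}+2\gamma-2\zeta_3+\frac{11}3+\frac1{4N}+\frac1{N^2}\Big[\frac{53}{96}-\lambda'^2\,\mathsf F_0''(\lambda')\Big]+O(N^{-3}),\tag{4.8}
$$

which yields (1.4).

The conjecture of [1] requires the square bracket to tend to a constant. This would force $\mathsf F_0$ to be a linear function of $\lambda$ plus $O(\log\lambda)$, in contradiction with $\mathsf F_0\sim\sqrt\lambda/8$. The conjecture therefore fails at order $1/N^2$, for both derivatives in (1.1). The term responsible comes from the double-trace interaction, which the Sp($N$) model does not have.

Higher mass derivatives follow from (1.3) in the same way. At order $m^{2n}$ with $n\ge3$, the only term that depends on $N$ or on the coupling is

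$$
\frac{\mu_2^n}{2^nn!}\,\partial_{\hat N}^n\log Z_{\mathbf E}(\hat N,\kappa').
$$

All other coefficients are pure numbers generated by $\Omega$.

For $\mathfrak{su}(4)$ masses, the unaveraged determinants change (1.3) only through the last term of (3.7). That term starts as $\frac5{96}\zeta_5\,\mu_3^2$, so (4.3) and (4.4) apply to them as well.

### 4.2 Checks

First, (4.3) and (4.8) reproduce (1.2), including all constants. In [1] these constants were obtained by a different route, from double Mellin-Barnes integrals.

Second, the $1/N^2$ term can be recovered from (3.10), whose derivation did not use (2.23). Let $\epsilon=\lambda\log2/(2\pi^2)$. The asymptotics of $\mathsf Y$, $\mathsf Z_1^{(3)}$ and $\mathsf Z_1^{(5)}$ found in [1] give $Y\simeq\frac14+\frac{\mu_2}2-\epsilon$ through quartic order. The coefficient of $1/N^2$ in $\mathcal A$ is then, at zero mass,

$$
\frac{\partial^2Q_2}{\partial Y^2}=Y\dot Y-\frac{Y^2}2+\frac1{12}+\ddot\Psi-\dot\Psi\simeq\frac{\epsilon^2}2+\frac{53}{96}-\lambda^2\,\mathsf F_0''.
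$$

This agrees with (4.8), because $\log\lambda'=\log\lambda-\log(1+\epsilon/N)$.

Third, set the masses to zero in (1.3) and keep the terms that grow with $\lambda'$. Using (2.4) and (4.6), we get

$$
\begin{aligned}
-\log Z_{\mathbf D}\sim{}&-\Big(\frac{N^2}2+\frac N4-\frac3{32}\Big)\log\lambda'+\frac{\sqrt{\lambda'}}8+\frac{\sqrt{\lambda'}}{64N}\\
&-\frac{\lambda'^{3/2}+3\lambda'-(9-16\log2)\sqrt{\lambda'}}{2048\,N^2}+\dots
\end{aligned}
$$

This coincides with Eq. (1.5) of [10], which was derived order by order. A fourth check, against [9], is given in Appendix B.

## 5 Conclusions and outlook

At strong coupling, the massive flavors of the **D** theory shift the coupling and the number of colors of the **E** theory, and they multiply its partition function by an explicit factor. This organizes all the non-planar corrections to the integrated correlators without a Toda equation.

Our statements concern each coefficient of the 't Hooft expansion. The estimates are not uniform in the order, so we make no claim about the limit of large $N$ at fixed $g_{\rm YM}$, where instantons also contribute. The functions $\mathsf F_g$ of the **E** theory are an input for $\mathcal A$, although not for $\mathcal B$. With unaveraged determinants we have not treated the U(1) mass $\sum_im_i$, which gives $\sigma$ a dipole moment.

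It is natural to interpret $\alpha$ as D3-brane charge induced on the seven-branes, with the term $\frac12\mu_2$ due to their gauge field. Shifts of this kind are familiar from holographic computations of central charges [20]. We have not derived this interpretation. It would also be interesting to identify the contribution to the AdS gluon amplitude that produces the term $\sqrt{\lambda'}/(32N^2)$.

## A Details on the estimates and integrals

Below, $b\ge3$ and $\|f\|_p=\max_{j\le p}\sup_{|x|\le b}|f^{(j)}(x)|$. The constants $C$ and $p$ may change from line to line and may depend on the order in $1/N$. They never depend on $b$.

### Polynomial bounds

We claim that each coefficient of the $1/N$ expansion of $\log Z_{\mathbf E}(f)-\log Z_{\mathbf E}(0)$ is a finite sum of multilinear forms $T$ in $f$ that obey

$$
|T(f^{(1)},\dots,f^{(n)})|\le C\,b^p\prod_i\|f^{(i)}\|_p.\tag{A.1}
$$

Integrating by parts $r+2$ times in $\theta$ gives

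$$
\sum_{k\ge1}k^r|f_k|\le C\,b^{r+2}\,\|f\|_{r+2}.\tag{A.2}
$$

This bounds the edge moments of $f$ and the Euclidean norm $|v|$. Since $0\le D\le1$, it also bounds $v\cdot Dv$. The bound on $C_{0,1}$ is immediate.

By Wick's theorem, each order of the last term of (2.15) is a polynomial in two kinds of quantities: the edge moments of $Dv$, and the covariances of the edge moments of $\eta$. The even modes and the mode $k=1$ need no further estimate.

On the odd modes $k\ge3$, let $e_j$ be the sequence $k^{2j+1/2}$. Then $e_j\cdot Ae_j$ is the integral of $2/(t\sinh^2\frac t2)$ times the square of the corresponding moment of $\sin xt-xt$. We have

$$
\|\sin xt-xt\|_p\le b^3t^3(1+t)^p,
$$

so (A.2) gives $e_j\cdot Ae_j\le Cb^p$.

On these modes $1-D=A/(1+A)$ is non-negative and is bounded both by $A$ and by $1$. The Cauchy-Schwarz inequality then yields

$$
|e_i\cdot(1-D)e_j|\le Cb^p,\qquad|e_j\cdot(1-D)v|\le Cb^p\,|v|.
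$$

This proves (A.1).

### Removing the tails of $\sigma$

In (3.3), $c(t)$ is analytic for $|{\rm Im}\,t|<2\pi$ and $s(t)$ is analytic for $|{\rm Im}\,t|<\pi$. Both decay exponentially along horizontal lines. Shifting the contour in the inverse Fourier transform gives, for every $j$,

$$
|\sigma^{(j)}(y)|\le C_j\,e^{-2\pi\delta|y|}.\tag{A.3}
$$

This holds for any $\delta<\frac12$, and for any $\delta<1$ when $s=0$.

Let $\chi$ be a smooth cutoff equal to $1$ for $|y|\le b-2$ and to $0$ for $|y|\ge b-1$, with derivatives bounded independently of $b$. Let $\beta$ be a fixed smooth even function of unit integral, supported in $[-1,1]$. Define

$$
\tilde\sigma=\chi\sigma+\varepsilon_0\,\beta+\varepsilon_1\,\beta',
$$

where $\varepsilon_0$ and $\varepsilon_1$ are chosen so that $\tilde\sigma$ has charge $\alpha$ and no dipole moment. The identity (2.23) holds exactly for $\tilde\sigma$. The function $\tilde\sigma$ is held fixed when $\partial_N$ acts.

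Since $2\pi b=\sqrt\lambda$, (A.3) shows that $\varepsilon_0$ and $\varepsilon_1$ are $O(b\,e^{-\delta\sqrt\lambda})$. Every derivative of $\sigma-\tilde\sigma$ is then $O(b^pe^{-\delta\sqrt\lambda})$, both uniformly and in $L^1$ with any polynomial weight.

In $L_{\sigma-\tilde\sigma}$ the $x$-derivatives can be moved onto $\sigma-\tilde\sigma$. For the other term in (2.16) we use $|\partial_x^jK(x,y)|\le C(1+|x|)^3|y|^3$. It follows that

$$
\|U_\sigma\|_r\le Cb^p,\qquad\|U_\sigma-U_{\tilde\sigma}\|_r\le Cb^pe^{-\delta\sqrt\lambda}\qquad\text{for every }r.\tag{A.4}
$$

We now replace $\tilde\sigma$ by $\sigma$ in (2.23).

- By (A.1) and (A.4), each coefficient on the left changes by $O(b^pe^{-\delta\sqrt\lambda})$.
- The integral on the right changes by an amount of the same size, at orders $N$ and $N^0$.
- The term $\log Z_{\mathbf E}(N+\alpha,\kappa;f)$ does not change.

The powers of $b$ are absorbed by decreasing $\delta$ slightly. This proves (4.1).

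All these bounds are uniform for complex masses in compact subsets of $|{\rm Im}\,m_i|<1$, where both sides of (4.1) are analytic. By Cauchy's formula, (4.1) may be differentiated in the masses. Each coefficient is polynomial in $f$, so it may also be differentiated in $f$.

### The integrals $I_1$ and $I_2$

From $1/(16\sinh^4\frac t2)=\frac16\sum_n(n^3-n)e^{-nt}$ we get

$$
\int_0^\infty dt\,t^{z-1}(q^2-e^{-t})=\frac{\Gamma(z+4)}6\big[\zeta(z+1)-\zeta(z+3)\big]-\Gamma(z).
$$

The limit $z\to0$ is $I_1=\gamma+\frac{11}6-\zeta_3$.

For $I_2$ we set $t=4u$ and obtain

$$
I_2=4\int_0^\infty du\,u^3\Big[\frac1{\sinh^2u}-\frac1{\cosh^2u}-\frac1{\cosh^4u}\Big].
$$

The three integrals equal $\frac32\zeta_3$, $\frac98\zeta_3$ and $\frac34\zeta_3-\log2$. The last one follows from ${\rm sech}^4u=\frac23{\rm sech}^2u-\frac16({\rm sech}^2u)''$. Hence $I_2=4\log2-\frac32\zeta_3$.

## B The mixed gluon-graviton correlator

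We give the two antisymmetric hypermultiplets masses $M$ and $-M$, and take $\nu$ as in [1]. Then

$$
\partial_M^2\log Z_{\mathbf D^*}\big|_{M=0}=\Big\langle-\sum_{u,v}h''(a_u+a_v)+\sum_uh''(2a_u)\Big\rangle_{\mathbf D^*}.\tag{B.1}
$$

Here $h''(x)=2\int_0^\infty\frac{dt}t\,q(t)(\cos xt-1)$. The double trace is thus an integral of single traces of $\cos xt-1$ and $\sin xt$ and of their products, with an exponentially decaying weight. The errors in (4.1) are polynomial in $t$ and are $O(t^2)$ at small $t$, so (4.1) can be used under the integral.

Define $\mathcal I_{\mathbf E}=-\langle\sum_{u,v}h''(a_u+a_v)\rangle_{\mathbf E}$. Subtracting $\sigma$ from the eigenvalue density, we find that (B.1) is $\mathcal I_{\mathbf E}+\langle{\rm tr}\,\varrho\rangle_{\mathbf E}$, evaluated at $(N+\alpha,\kappa')$, plus a function of the masses alone. The single-trace part is

$$
\varrho(x)=2\int dy\,\sigma(y)\,h''(x+y)+h''(2x)=-U_\tau(x)-2(1+\gamma)(2\alpha+1)-2\log2.
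$$

In the last step $\tau$ is the even function with Fourier transform $2q(t)c(t)+q(t/2)$, and the constant is fixed at large $|x|$ as in Section 3.1. The moments of $\tau$ are

$$
\int\!\tau=2\alpha+1,\qquad\int\!\tau y^2=2\int\!\sigma y^2+\frac\alpha3+\frac1{24}.
$$

Equation (2.22) and the estimates of Appendix A give

$$
\langle{\rm tr}\,U_\tau\rangle_{\mathbf E}\simeq(2\alpha+1)\,\partial_N\log Z_{\mathbf E}+\kappa'\!\int\!\tau y^2.
$$

We take two derivatives in $m_i$, set the masses to zero and use (4.4). To all orders in $1/N$, the result is

$$
\partial_{m_i}^2\partial_M^2\log Z_{\mathbf D^*}+\frac32\mathcal A\simeq\partial_{\hat N}\big(\mathcal I_{\mathbf E}-2\log Z_{\mathbf E}\big)-4(1+\gamma)\hat N-\frac23\kappa'+{\rm const}.\tag{B.2}
$$

The **E**-theory quantities are evaluated at $(\hat N,\kappa')$, and the constant depends neither on $N$ nor on the coupling.

Apart from this constant, the right-hand side is odd in $\hat N$ at fixed $\hat\lambda$. This fixes every second order of the expansion in $1/N$. Writing the mixed derivative as $N\mathcal G_0(\lambda')+\mathcal G_1(\lambda')+\dots$, the first such relation is

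$$
\mathcal G_1\simeq\frac14(1+\vartheta)\,\mathcal G_0-\frac32\log\lambda'+{\rm const}.
$$

The coefficient of $\lambda'^{-n-1/2}$ in $\mathcal G_1$ must then be $\frac14(\frac12-n)$ times the one in $\mathcal G_0$. The two infinite series in Eqs. (1.4) and (1.5) of [9] satisfy this relation for every $n$.
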